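# When no entropy current will do: limits on the maximum entropy principle and on the second law in relativistic theories of dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of the Eckart and Landau-Lifshitz fluids has no maximum, and the standard entropy current of stable first-order theories slightly violates the second law. In the linear regime, both defects can be cured by adding second-order terms to the current. We show that this cure has limits that no choice of current can remove. First, the entropy has no maximum in any Israel-Stewart-type theory that admits a state violating the null energy condition, or in any strictly subluminal first-order theory. This disproves a conjecture of Gavassino, Antonelli and Haskell. Second, for their heat-conducting fluid we find the exact bound on the heat flux that restores an absolute maximum. Third, we prove that no stable, non-degenerate first-order theory with shear viscosity obeys the second law exactly. This holds for every equation of state, every hydrodynamic frame and every smooth covariant entropy current built from the fields and their first derivatives. The obstruction is vortex stretching, and it appears no later than at velocity gradients $3\sqrt3/\tau$, where $\tau$ is the relaxation time of the shear channel.

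## I. INTRODUCTION

Simulations of neutron-star mergers and heavy-ion collisions push viscous hydrodynamics to large velocities and gradients. Linear stability says little about this regime, so one would like to rely on thermodynamics. An entropy that never decreases and is largest in equilibrium constrains perturbations of any size.

Gavassino, Antonelli and Haskell [1] examined the main relativistic theories from this point of view. They traced the instability [2] of the Eckart and Landau-Lifshitz theories to an entropy without upper bound. They identified the stability conditions [3] of the Israel-Stewart theory [4] with the conditions for a local entropy maximum. For a radiation fluid with a large enough second-order coefficient, they conjectured that this maximum is absolute. Finally, they observed that the stable first-order theories of Bemfica, Disconzi, Noronha and Kovtun (BDNK) [5,6] violate the second law, if the entropy current is truncated at first order.

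Later work suggested that these defects belong to the truncated current only. The maximum entropy principle was recast as the requirement that an information current be future-directed and causal [7]. Gavassino, Abboud, Speranza and Noronha [8] then showed that, in several linearized first-order theories, terms quadratic in the gradients restore both the maximum and the exact second law. Serantes [9] has recently associated a positive causal current with every covariantly stable polynomial spectral curve. Meanwhile, stable and causal BDNK frames have been constructed for arbitrary equations of state [10]. It is therefore natural to expect that a well-chosen entropy current will also work in the nonlinear theories.

We show that this expectation is wrong. Section III proves that the entropy has no maximum in two broad classes of theories, whatever the current. Section IV replaces the conjecture of [1] with a necessary and sufficient condition. Section V contains our main result, which extends the instability theorem of Hiscock and Lindblom [2] to arbitrary frames and arbitrary gradient-dependent entropies: a non-degenerate first-order theory with shear viscosity cannot be both stable and exactly consistent with the second law.

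Several ingredients are borrowed. Sawicki and Vikman [11] stressed that a violation of the null energy condition makes the observed energy density unbounded below. Our treatment of the second law follows Coleman, Noll and Liu [12], whose method was applied to relativistic fluids by Ván [13]. The cubic term of Section V has a Newtonian relative in the work of Dunn and Fosdick [14].

Spacetime is flat and four-dimensional, with signature $(-,+,+,+)$, and $c=k_B=1$.

## II. MATHEMATICAL PRELIMINARIES

### A. What is required of the entropy

The fluid has a conserved stress-energy tensor $T^{\mu\nu}$ and any number (possibly zero) of conserved currents $J_I^\mu$. Its equilibrium equation of state $s(\rho,n_I)$ is smooth on a connected open domain, in which $\rho$ can be increased indefinitely at fixed $n_I$. It obeys

$$
\Theta\,ds=d\rho-\mu_I\,dn_I,\qquad w:=\rho+P=\Theta s+\mu_In_I, \tag{1}
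$$

with $\Theta>0$ and $w>0$.

By an *entropy current* we mean any covariant vector $s^\mu$, built from the local state of the fluid, that equals $su^\mu$ in homogeneous equilibrium. Covariance always includes spatial reflections. In a periodic box of volume $V$, the total entropy is $S=\int s^0d^3x$. Following [1], we ask two things of it:

(i) At fixed energy, momentum and charges, $S$ has its absolute maximum in equilibrium.

(ii) The second law $\partial_\mu s^\mu\ge0$ holds exactly.

### B. The two families of theories

In a *relaxation theory*, the local state $z$ belongs to a connected manifold on which the Lorentz group acts and which contains the equilibrium states. The tensors $T^{\mu\nu}$, $J_I^\mu$ and $s^\mu$ are continuous functions of $z$, and every smooth field $z(\mathbf x)$ is a configuration. The Israel-Stewart theory is of this type, with $z=(\rho,n,u^\mu,\Pi,q^\mu,\Pi^{\mu\nu})$.

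In a *first-order theory*, the fields are $\psi=(\rho,n_I,u^\mu)$. The currents are those of a perfect fluid, plus covariant terms linear in $\partial\psi$ with smooth coefficients. Some charges may be *ideal*, meaning that $J_I^\mu=n_Iu^\mu$ exactly, as in the last paper of [5]. We treat their conservation laws as constraints on the fields. The divergences of $T^{\mu\nu}$ and of the remaining currents are collected in a vector $F$, so that the field equations read $F=0$.

If $\partial_\mu\partial_\nu\psi$ changes by $\xi_\mu\xi_\nu r$, then $F$ changes by $A(\xi)r$, where $A$ is the principal symbol. We take $u\cdot\xi\ne0$. For each ideal charge, the component $r_{n_I}$ is fixed by $(u\cdot\xi)r_{n_I}+n_I\,\xi\cdot r_u=0$, so $A(\xi)$ is a square matrix. We use two definitions:

- The theory is *strictly subluminal* if, in every state, $\det A(\xi)\neq0$ for all nonzero timelike or null $\xi$.
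- It is *non-degenerate* if no fixed covector $c\ne0$ satisfies $c\cdot A(\xi)=0$ for all $\xi$.

Non-degeneracy says that no combination of the equations $F=0$ is free of second derivatives. It holds whenever $\det A$ is not identically zero.

### C. The shear channel

We call a state *solenoidal* if $\partial_\mu\rho=\partial_\mu n_I=0$ and $\partial_\mu u^\mu=0$. For such a state we write

$$
\partial_\mu u_\nu=M_{\mu\nu}-u_\mu a_\nu,\qquad |\partial u|^2:=M_{\mu\nu}M^{\mu\nu}+a_\mu a^\mu . \tag{2}
$$

Here $a^\mu=Du^\mu$ is the acceleration, with $D=u^\mu\partial_\mu$. The tensor $M$ is spatial and traceless, and its symmetric part is the shear $\sigma$. On solenoidal states, isotropy reduces every first-order theory to

$$
\begin{aligned}
T^{\mu\nu}&=wu^\mu u^\nu+Pg^{\mu\nu}+\chi\,(a^\mu u^\nu+u^\mu a^\nu)-2\eta\,\sigma^{\mu\nu},\\
J_I^\mu&=n_Iu^\mu+\kappa_Ia^\mu .
\end{aligned}\tag{3}
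$$

The coefficient $\eta$ is the shear viscosity, and $\chi$ is the frame coefficient called $\theta_1$ in [6]. Transverse perturbations of equilibrium obey

$$
\chi\,\partial_t^2\delta\mathbf u+w\,\partial_t\delta\mathbf u-\eta\nabla^2\delta\mathbf u=0. \tag{4}
$$

This has the solutions $\delta u^y\propto e^{\Gamma(t-vx)}$ with $\Gamma=w/(\eta v^2-\chi)$, which are homogeneous for an observer of velocity $v$. For $\eta>0$, stability in all inertial frames therefore requires the known condition [6]

$$
\tau:=\frac{\chi}{w}\ \ge\ \frac{\eta}{w}>0. \tag{5}
$$

## III. ABSENCE OF AN ENTROPY MAXIMUM

### A. The mechanism

**Theorem 1.** *Consider one of the following:*

*(a) a relaxation theory in which some state has $T^{\mu\nu}\ell_\mu\ell_\nu<0$ for a null $\ell$;*

*(b) a strictly subluminal first-order theory, with $s^\mu$ a smooth function of $\psi$ and finitely many of its derivatives.*

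*Take an equilibrium $(\rho_0,n_0)$ at rest, any $\rho_1>\rho_0$ and any $\delta>0$. There is a smooth configuration with the same energy, momentum and charges as the equilibrium, for which*

$$
S/V>s(\rho_1,n_0)-\delta. \tag{6}
$$

*In case (a) this holds in every box. In case (b) it holds in every sufficiently large cubic box.*

Since $\partial s/\partial\rho>0$, requirement (i) fails. If $s\to\infty$ as $\rho\to\infty$, the entropy per unit volume has no upper bound.

We first construct uniform data with very negative energy. Let $\xi$ be a timelike covector approaching $\ell$, with $u\cdot\xi>0$, and put $\gamma=(-\xi\cdot\xi)^{-1/2}\to\infty$. In the inertial frame with $dt=\gamma\xi$, the densities of energy, charge and entropy are

$$
\mathcal E=\gamma^2\,T^{\mu\nu}\xi_\mu\xi_\nu,\qquad \mathcal N_I=\gamma\,J_I^\mu\xi_\mu,\qquad s^0=\gamma\,s^\mu\xi_\mu . \tag{7}
$$

In case (a) we evaluate them on the state that violates the null energy condition.

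In case (b) we choose any null $\ell$, fix $\psi$ at a point, and take data that depend on $\xi\cdot x$ only, with $\partial_\mu\psi=\xi_\mu r$. Then

$$
T^{\mu\nu}\xi_\mu\xi_\nu=w(u\cdot\xi)^2+P\,\xi\cdot\xi+\xi_\nu[A(\xi)r]^\nu . \tag{8}
$$

Since $A(\ell)$ is invertible, we can fix $r$ so that this is negative at $\xi=\ell$. The field equations determine the higher derivatives of $\psi$ through $A(\xi)^{-1}$, so these stay bounded as $\xi\to\ell$.

In both cases we have obtained spatially uniform data with

$$
\mathcal E\le-C\gamma^2,\qquad \mathcal N_I=O(\gamma),\qquad s^0=O(\gamma), \tag{9}
$$

for a constant $C>0$ and all large $\gamma$.

We now fill a slab of the box with these data, and a second slab with their image under $\mathbf x\to-\mathbf x$. The two slabs together occupy the volume fraction

$$
f=\frac{\rho_1-\rho_0}{\rho_1-\mathcal E}=O(\gamma^{-2}). \tag{10}
$$

The rest of the box is filled with the equilibrium $(\rho_1,n_0)$ at rest. The total momentum vanishes by symmetry, and the mean energy density is exactly $\rho_0$. The mean charge and entropy densities are $n_0+O(1/\gamma)$ and $s(\rho_1,n_0)+O(1/\gamma)$.

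Next we smooth the interfaces with a fixed interpolating profile of thickness $d$, preserving the inversion symmetry. At fixed $\gamma$, this changes all mean densities by $O(d/L)$, where $L$ is the side of the box. In case (a) the currents contain no derivatives, so we can send $d\to0$. In case (b) we keep $d$ fixed and send $L\to\infty$.

A small mismatch in the energy and charges remains. We remove it by adding to $\rho$ and $n_I$, in the equilibrium region, suitable multiples of a fixed even bump function of $\mathbf x/L$. There the fluid is at rest with $\partial_t\psi=0$, so $T^{00}=\rho$ and $J_I^0=n_I$ exactly. By continuity, the change in $S/V$ is arbitrarily small when $\gamma$ is large and $d/L$ is small. This proves (6).

### B. Physical interpretation

A fast pocket of matter that violates the null energy condition carries a negative energy of order $\gamma^2$. Its entropy is only of order $\gamma$, because $s^\mu$ has one index and $T^{\mu\nu}$ has two. A very small pocket can thus heat the rest of the fluid at negligible entropy cost. No correction to $s^\mu$ can change this counting.

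The Israel-Stewart theory with unrestricted fluxes contains such states. It is enough to take $\Pi<-w$, or $|q|>w/2$, or an eigenvalue of $\Pi^{\mu\nu}$ below $-w$, with the other fluxes equal to zero. Its entropy therefore has no absolute maximum, for any coefficients and at any order of the expansion of $s^\mu$. If the second law holds, the configurations just constructed can never return to the equilibrium value of $S$.

## IV. RESTORING THE MAXIMUM IN THE SECOND-ORDER THEORY

### A. The model and the exact condition

The heat-conducting radiation fluid of [1] has no conserved charge, $\rho=3P=a_R\Theta^4$, and

$$
\begin{aligned}
T^{\mu\nu}&=wu^\mu u^\nu+Pg^{\mu\nu}+q^\mu u^\nu+u^\mu q^\nu,\\
s^\mu&=su^\mu+\frac{q^\mu}{\Theta}-\frac{b\,q^\alpha q_\alpha}{2w\Theta}\,u^\mu,
\end{aligned}\tag{11}
$$

with $u\cdot q=0$ and $b$ constant. From homogeneous configurations, it was conjectured in [1] that equilibrium is the absolute maximum when $b\geq4$. By Theorem 1, this is false for every $b$. The homogeneous configurations of [1] miss the problem because they have $|q|/w=|v|/(1+v^2)<1/2$, where $v$ is the fluid velocity.

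The remedy is to bound the ratio $\nu:=|q|/w$.

**Theorem 2.** *Allow all configurations with $\nu\le\nu_*$ everywhere, where $\nu_*>0$. Every homogeneous equilibrium, at rest or moving, maximizes $S$ at fixed four-momentum if and only if*

$$
\nu_*\le\frac12\qquad\text{and}\qquad b\ \ge\ b(\nu_*):=\frac{4}{\left(1+\sqrt{1-2\nu_*}\right)^2}. \tag{12}
$$

*The maximum is then unique.*

The function $b(\nu)$ increases from the linear stability threshold $b(0)=1$ of [3] to the value $b(1/2)=4$ of [1]. No restriction is placed on the temperature and velocity profiles.

### B. Reduction to null directions

Label an equilibrium by its inverse-temperature four-vector $\beta^\mu$, and put $\beta^2:=-\beta\cdot\beta$. The information current [7] is

$$
E^\mu=\frac{a_R}{3\beta^4}\,\beta^\mu-\beta_\nu T^{\mu\nu}-s^\mu . \tag{13}
$$

It vanishes in that equilibrium. For any configuration with the same four-momentum, it gives $S_{\rm eq}-S=\int E^0d^3x$. It is future-directed causal (or zero) exactly when $-\ell\cdot E\ge0$ for all future null $\ell$.

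Define

$$
K^\nu=-\ell_\mu T^{\mu\nu},\qquad \mathcal A=-\ell\cdot K,\qquad \mathcal B=-K\cdot K,
$$

and suppose that $\mathcal A,\mathcal B>0$. The vector $\ell'=K-(\mathcal B/2\mathcal A)\ell$ is future null, with $-\ell\cdot\ell'=\mathcal A$. Put $k=-\ell\cdot\beta>0$. Decomposing $\beta$ along $\ell$, $\ell'$ and their orthogonal complement gives $\beta^2\le2k(-\ell'\cdot\beta)/\mathcal A$. Therefore

$$
\frac{a_Rk}{3\beta^4}-\beta\cdot K\ \ge\ \frac{a_Rk}{3\beta^4}+2\,\frac{\mathcal A\beta^2}{4k}+\frac{\mathcal Bk}{2\mathcal A}\ \ge\ \left(\frac{8a_R\mathcal A\mathcal B}{3}\right)^{1/4}. \tag{14}
$$

The last step is the arithmetic-geometric mean inequality for four terms. Equality holds throughout for exactly one $\beta$: the one in the plane of $\ell$ and $\ell'$ for which the four terms are equal. Hence

$$
\min_\beta\,(-\ell\cdot E)=\left(\frac{8a_R\mathcal A\mathcal B}{3}\right)^{1/4}+\ell\cdot s . \tag{15}
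$$

### C. Derivation of the bound

Let $\nu\le1/2$. In the local rest frame take $\ell^0=1$, and let $\vartheta$ be the angle between $\boldsymbol\ell$ and $\mathbf q$. Set

$$
h=\sqrt{1-2\nu},\qquad y=\nu(1-\cos\vartheta)\in[0,1-h^2].
$$

From (11) we obtain

$$
\begin{aligned}
\mathcal A&=w\,(h^2+2y),\qquad \mathcal B=\tfrac12w^2\,(h^2+2h^2y+2y^2),\\
-\ell\cdot s&=s\left[h+y-\tfrac12\big(b-b(\nu)\big)\nu^2\right].
\end{aligned}\tag{16}
$$

Using $s^4=4a_Rw^3/3$, equation (15) becomes

$$
\frac1s\min_\beta(-\ell\cdot E)=\left[(h^2+2y)(h^2+2h^2y+2y^2)\right]^{1/4}-(h+y)+\tfrac12\big(b-b(\nu)\big)\nu^2 . \tag{17}
$$

Now

$$
(h^2+2y)(h^2+2h^2y+2y^2)-(h+y)^4=2h^2(1-h)^2y+y^3(4-4h-y), \tag{18}
$$

and $4-4h-y\ge(1-h)(3-h)$. So (18) is non-negative, and it is positive when $y>0$.

If (12) holds, then (17) is non-negative in every allowed state. The one direction in which $\mathcal A$ and $\mathcal B$ vanish, $h=y=0$, is covered by continuity in $\ell$. Thus $E^\mu$ is future-directed causal and $S\le S_{\rm eq}$.

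If $S=S_{\rm eq}$, then $E^\mu=0$ everywhere. Strict positivity of (18) forces $q=0$. Uniqueness of the minimizer in (14) then forces $u^\mu/\Theta=\beta^\mu$, so the maximum is unique.

For the converse, $\nu_*>1/2$ is excluded by Theorem 1. Suppose that $\nu_*\le1/2$ and $b<b(\nu_*)$. Choose $0<\nu<\nu_*$ with $b<b(\nu)$. Then (17) is negative at $y=0$, so for some $\beta$ this state has $E^0<0$ in some inertial frame.

In that frame, fill a small fraction $f$ of the box with this state. Fill the rest with an equilibrium $\beta+O(f)$, chosen to restore the total four-momentum. This is possible because the equilibrium densities $T^{0\nu}$ are a locally invertible function of $\beta$. On equilibria, $E^0$ is smooth and non-negative and vanishes at $\beta$, so the second region has $E^0=O(f^2)$. Hence $S-S_{\rm eq}=fV|E^0|+O(f^2)>0$. Smoothing the interfaces over thin layers preserves the sign, which completes the proof.

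## V. FIRST-ORDER THEORIES IN GENERAL FRAMES

### A. Statement of the result

We now drop requirement (i) and ask only for the second law. The entropy current is an arbitrary smooth function $s^\mu(\psi,\partial\psi)$. It need not be polynomial in the gradients, and it need not agree with the canonical current at first order.

We use the second law in the standard sense [12]. It holds at a state $(\psi,\partial\psi)$ if $\partial_\mu s^\mu\ge0$ for all second derivatives compatible with the field equations at that point, including the first derivatives of the ideal conservation laws. Appendix B recalls how such data are realized by actual solutions.

**Theorem 3.** *Consider a first-order theory that, at some $(\rho,n_I)$, is non-degenerate and has $\eta>0$ and $\chi>0$. Let $\mathcal S_R$ be the set of solenoidal states with this $(\rho,n_I)$ and $|\partial u|<R$. If some entropy current obeys the second law in a neighbourhood of $\mathcal S_R$, then*

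$$
\tau R\le3\sqrt3 . \tag{19}
$$

Together with (5), this gives the announced dichotomy. A non-degenerate first-order theory with $\eta>0$ is either unstable in some inertial frame, or violates the second law for every such current.

The proof has three steps. We show that the second law fixes the Liu multipliers on $\mathcal S_R$ up to one constant $\alpha$. We then compute the entropy production up to a divergence. Finally, we evaluate it on two test flows.

### B. Rigidity of the multipliers

Fix $\psi$, work in its rest frame, and write $p=\partial\psi$. Both $\partial_\mu s^\mu$ and $F$ are affine functions of the second derivatives. By non-degeneracy, $F$ takes every value. An affine function that is non-negative on an affine subspace is constant there. Hence, for all fields that obey the ideal conservation laws,

$$
\partial_\mu s^\mu=\Sigma(\psi,p)+\Lambda(\psi,p)\cdot F,\qquad \Sigma\ge0 . \tag{20}
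$$

The multiplier $\Lambda$ is unique, and therefore covariant. It is linear in $\partial s^\mu/\partial p$, so $\Lambda$ and $\Sigma$ are smooth in $p$. Varying the second derivatives by $\xi_\mu\xi_\nu r$ gives

$$
\xi_\mu\,\partial_{\xi\otimes r}\,s^\mu=\Lambda\cdot A(\xi)r, \tag{21}
$$

where $\partial_X$ denotes the derivative with respect to $p$ in the direction $X$.

Let $\xi=(\xi_0,\mathbf k)$, and let $r$ be a pure velocity amplitude $\mathbf e\perp\mathbf k$. By (3), $A(\xi)r$ has only momentum components, equal to $(\chi\xi_0^2-\eta|\mathbf k|^2)\mathbf e$. We call $X=\xi\otimes\mathbf e$ a *shear wave* if $\chi\xi_0^2=\eta|\mathbf k|^2$. For a shear wave, (21) reads

$$
\xi_\mu\,\partial_Xs^\mu=0. \tag{22}
$$

Both signs of $\xi_0$ are allowed. Sums and differences of shear waves therefore give all accelerations and all matrices $\mathbf k\otimes\mathbf e$ with $\mathbf k\perp\mathbf e$. So the shear waves span the whole space of solenoidal gradients.

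Take two shear waves $X_1,X_2$, with covectors $\xi_1,\xi_2$ and with $\mathbf k_1,\mathbf k_2$ linearly independent. By (22), the vector $\partial_{X_1}\partial_{X_2}s^\mu$ is annihilated by both $\xi_1$ and $\xi_2$. Applying $\partial_{X_1}\partial_{X_2}$ to (21), we find that $c:=\partial_{X_1}\partial_{X_2}\Lambda$ satisfies

$$
c\cdot A(\xi)=0\qquad\text{for all }\xi\in{\rm span}(\xi_1,\xi_2)\text{ with }\xi_0\neq0. \tag{23}
$$

This implies $c=0$, as follows. Acting on transverse amplitudes shows that the momentum part of $c$ is parallel to $\mathbf k$ for every such $\xi$ off the shear cone. These $\mathbf k$ point in different directions, so the momentum part vanishes.

The remaining components of $c$ are scalars under rotations. The vanishing of $c\cdot A(\xi)$ then depends only on $\xi_0/|\mathbf k|$. On the plane in (23) this ratio fills an interval, and $A$ is rational in $\xi$. Thus $c\cdot A(\xi)=0$ for all $\xi$, and non-degeneracy gives $c=0$.

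By continuity, the same holds when $\mathbf k_1$ and $\mathbf k_2$ are parallel. We conclude that *$\Lambda$ is an affine function of the gradients on $\mathcal S_R$.*

The constant part of $\Lambda$ is fixed by equilibrium. Since $\Sigma\ge0$ and $\Sigma(\psi,0)=0$, we have $\Sigma=O(p^2)$. Evaluate (20) with second derivatives of order $p^2$, and keep the terms linear in $p$. They state that $\partial_\mu(su^\mu)=\Lambda(\psi,0)\cdot F_0$, where $F_0$ is the perfect-fluid part of $F$. By (1), the same identity holds with the multipliers $-u_\nu/\Theta$ and $-\mu_I/\Theta$. As $F_0$ takes every value when the time derivatives of $\psi$ are varied, the two sets of multipliers coincide.

The linear part of $\Lambda$ is fixed by isotropy. No scalar is linear in a solenoidal gradient, and the only polar vector is $a^\mu$. Therefore, on $\mathcal S_R$,

$$
\Lambda\cdot F=-\frac1\Theta\Big[(u_\nu+\alpha\,a_\nu)\,\partial_\mu T^{\mu\nu}+\mu_I\,\partial_\mu J_I^\mu\Big] \tag{24}
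$$

for some constant $\alpha$. The canonical current corresponds to $\alpha=0$.

### C. The entropy production

We apply (20) to flows that lie in $\mathcal S_R$ at every point. They satisfy the ideal conservation laws automatically. They need not solve $F=0$, because (20) is an identity. All thermodynamic and transport coefficients are constant on them.

Write $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, $\sigma_{aa}=\sigma_{\mu\nu}a^\mu a^\nu$ and ${\rm tr}(\sigma M^2)=\sigma^{\mu\nu}M_\mu{}^\lambda M_{\lambda\nu}$. From (2) and (3),

$$
u_\nu\partial_\mu T^{\mu\nu}=\partial_\mu(u_\nu T^{\mu\nu})-\chi a^2+2\eta\sigma^2 . \tag{25}
$$

Using $\partial_\mu a_\nu=D\,\partial_\mu u_\nu+\partial_\mu u^\lambda\,\partial_\lambda u_\nu$, we also find

$$
\sigma^{\mu\nu}\partial_\mu a_\nu=\tfrac12D\sigma^2-\sigma_{aa}+{\rm tr}(\sigma M^2). \tag{26}
$$

Since $Df=\partial_\mu(fu^\mu)$ for any scalar $f$ on these flows, it follows that

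$$
\begin{aligned}
a_\nu\partial_\mu T^{\mu\nu}={}&wa^2+(\chi-2\eta)\sigma_{aa}+2\eta\,{\rm tr}(\sigma M^2)\\
&+\partial_\mu\Big[\big(\tfrac12\chi a^2+\eta\sigma^2\big)u^\mu-2\eta\sigma^{\mu\nu}a_\nu\Big].
\end{aligned}\tag{27}
$$

Inserting (24), (25) and (27) in (20), we arrive at

$$
\Theta\Sigma=2\eta\sigma^2+(\alpha w-\chi)a^2+\alpha\Big[(\chi-2\eta)\sigma_{aa}+2\eta\,{\rm tr}(\sigma M^2)\Big]+\Theta G. \tag{28}
$$

Equation (28) shows that $G$ is a smooth Lorentz scalar on $\mathcal S_R$, with $G(0)=0$. On every flow in $\mathcal S_R$ it is a divergence, $G=\partial_\mu Y^\mu$, where

$$
Y^\mu=s^\mu+\frac1\Theta\Big[u_\nu T^{\mu\nu}+\mu_IJ_I^\mu+\alpha\big(\tfrac12\chi a^2+\eta\sigma^2\big)u^\mu-2\alpha\eta\,\sigma^{\mu\nu}a_\nu\Big]. \tag{29}
$$

All the remaining freedom in $s^\mu$ enters the entropy production through $G$. We now exhibit states on which $G$ must vanish.

### D. Two test flows

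The first flow is spatially uniform, with a rotating velocity:

$$
u^\mu=\gamma\,(1,\ v\cos\Omega t,\ v\sin\Omega t,\ 0),\qquad \gamma=(1-v^2)^{-1/2}. \tag{30}
$$

It is solenoidal. A time translation acts on it as a rotation, so $Y^0$ is constant and $G=\partial_tY^0=0$. Let $v\to0$ with $v\Omega<R$ fixed. The state tends to one with $M=0$ and $|a|=v\Omega$, so $G$ vanishes there too. Equation (28) reduces to $\Theta\Sigma=(\alpha w-\chi)a^2$, and the second law demands

$$
\alpha\ge\tau>0 . \tag{31}
$$

The second flow is static, with spatial components

$$
(u^1,u^2,u^3)=(m_1y+m_2z,\ m_3z,\ 0). \tag{32}
$$

At the origin it has $a=0$ and

$$
|\partial u|^2=2\sigma^2=m_1^2+m_2^2+m_3^2,\qquad 2\,{\rm tr}(\sigma M^2)=m_1m_2m_3 .
$$

Appendix A shows that $G=0$ on all these states. Their entropy production is therefore

$$
\Theta\Sigma=\eta\left(m_1^2+m_2^2+m_3^2+\alpha\,m_1m_2m_3\right). \tag{33}
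$$

For $m_1=m_2=m_3=-m$, this equals $\eta m^2(3-\alpha m)$, which is negative when $m>3/\alpha$. Such states have $|\partial u|=\sqrt3\,m$, and they cannot belong to $\mathcal S_R$. Hence $R\le3\sqrt3/\alpha\le3\sqrt3/\tau$, which proves Theorem 3.

### E. Physical interpretation

The vorticity of the flow (32) is $\boldsymbol\omega=(-m_3,m_2,-m_1)$, so (33) can be written as

$$
\Theta\Sigma=\eta\left(|\boldsymbol\omega|^2-\alpha\,\boldsymbol\omega\cdot\sigma\cdot\boldsymbol\omega\right). \tag{34}
$$

The last term is the rate of vortex stretching.

Stability requires $\chi>0$, which puts a negative term $-\chi a^2/\Theta$ in the canonical entropy production. To compensate it, the entropy must be lowered by an amount quadratic in the acceleration. The propagation of shear waves then forces it to be lowered by $\alpha\eta\sigma^2/\Theta$ as well, up to terms that only affect $G$. For $\alpha=\tau$, this is the correction found in the linear shear model of [8].

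The entropy deficit thus contains an enstrophy, and vortex stretching amplifies enstrophy. The amplification is cubic in the gradients, while viscous heating is quadratic, so the amplification eventually wins. A linear analysis cannot see this effect.

Increasing $\chi$ makes the bound tighter. At $m=3/\tau$, the largest viscous stress in the flow (32) is $6(\eta/\chi)w$. In frames with $\chi\gg\eta$, the second law therefore fails while the viscous stress is still a small fraction of the enthalpy.

### F. Comparison with the Newtonian theory

The Navier-Stokes equations have $\chi=0$. The choice $\alpha=0$ is then allowed, and the cubic term disappears. In relativity, (5) closes this route.

A cubic term of the same kind occurs for Newtonian fluids of second grade. There the second law forces it to cancel against a stress quadratic in the strain rate [14]. A first-order theory has no such stress. Cubic terms also appear in the relativistic gradient expansion [15], where they are subleading. They become an obstruction only when the second law is required to be exact.

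## VI. CONCLUSIONS

The two defects identified in [1] cannot, in general, be blamed on the truncation of the entropy current.

An absolute entropy maximum is impossible once a relaxation theory admits a violation of the null energy condition, and it is impossible in any strictly subluminal first-order theory. A second-order theory can have one only if its dissipative fluxes are bounded. For the radiation fluid of [1], the exact bound is (12).

An exact second law is impossible in any stable, non-degenerate first-order theory with shear viscosity, for every current that depends on the fields and their first derivatives. The linear constructions of [8] therefore have no extension of this form to all gradients. This does not affect BDNK hydrodynamics as an effective theory, since (19) concerns gradients of order $1/\tau$. It does put an upper limit, valid for all these currents at once, on the range in which the second law can hold.

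Some questions remain open. Theorem 3 does not cover $\eta=0$, and we do not claim that the constant $3\sqrt3$ is optimal. It also does not cover currents that contain second or higher derivatives, although in strictly subluminal theories Theorem 1 shows that these cannot have a maximum. Finally, Theorem 2 is a statement about configurations, and we have not shown that inhomogeneous evolution preserves the bound $\nu\le\nu_*$.

## APPENDIX A: VANISHING OF $G$ ON TRIANGULAR FLOWS

We adapt a standard argument on null Lagrangians [16]. Write $G(M)$ for the value of $G$ on the state with $\mathbf u=0$, $a=0$ and traceless gradient $M$, where $|M|<R$.

Let $\boldsymbol\varphi$ be smooth, divergence-free and compactly supported in a ball $B$, with $|M+\nabla\boldsymbol\varphi|<R$. Consider the static flow on $\epsilon B$ given by

$$
u^j=x^iM_{ij}+\epsilon\,\varphi^j(\mathbf x/\epsilon),\qquad u^0=\sqrt{1+|\mathbf u|^2}.
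$$

It satisfies $\partial_\mu u^\mu=0$ exactly, and it lies in $\mathcal S_R$ for small $\epsilon$. Because $G=\partial_jY^j$, the integral of $G$ over $\epsilon B$ does not depend on $\boldsymbol\varphi$. As $\epsilon\to0$, both $\mathbf u$ and $a$ tend to zero. Dividing by $\epsilon^3$ and taking the limit gives

$$
\int_BG(M+\nabla\boldsymbol\varphi)\,d^3x=|B|\,G(M). \tag{A1}
$$

The second variation of (A1) yields $\int G''(M)[\nabla\boldsymbol\varphi,\nabla\boldsymbol\varphi]\,d^3x=0$ for every smooth, divergence-free $\boldsymbol\varphi$ compactly supported in $B$.

Given $\mathbf e\perp\mathbf k$, choose $\mathbf b$ with $\mathbf k\times\mathbf b=-\mathbf e$, and take

$$
\boldsymbol\varphi=\delta^2\,\nabla\times\big[\zeta(\mathbf x)\cos(\mathbf k\cdot\mathbf x/\delta)\,\mathbf b\big],
$$

where $\zeta$ is a cutoff function. Then $\nabla\boldsymbol\varphi=\zeta\cos(\mathbf k\cdot\mathbf x/\delta)\,\mathbf k\otimes\mathbf e+O(\delta)$. Letting $\delta\to0$, we obtain

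$$
G''(M)[\mathbf k\otimes\mathbf e,\ \mathbf k\otimes\mathbf e]=0 . \tag{A2}
$$

Now restrict $G$ to the gradients of the flows (32). Every direction $(m_1,m_2,0)$ has the form $\mathbf k\otimes\mathbf e$, with $\mathbf e$ along $x$. So does every direction $(0,m_2,m_3)$, with $\mathbf k$ along $z$. By (A2), all second derivatives of $G$ vanish except possibly $\partial^2G/\partial m_1\partial m_3$, which must then be constant. Since $G(0)=0$,

$$
G=c_1m_1+c_2m_2+c_3m_3+c_4m_1m_3 .
$$

The reflection $x\to-x$ reverses $m_1$ and $m_2$, and the reflection $z\to-z$ reverses $m_2$ and $m_3$. As $G$ is invariant under both, all four coefficients vanish.

## APPENDIX B: FROM POINTWISE DATA TO SOLUTIONS

Suppose that the constitutive coefficients are analytic and that $\det A(dt)\neq0$. Take values of $\psi$, $\partial\psi$ and $\partial\partial\psi$ at a point that are compatible with the field equations, in the sense of Section V A.

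Choose analytic Cauchy data on $t=0$ that match these values. For each ideal charge, determine $\partial_tn_I$ on $t=0$ from its conservation law, and replace that law by its time derivative. The resulting system can be solved for $\partial_t^2\psi$, so the Cauchy-Kovalevskaya theorem gives a local solution. The ideal laws hold along it because they hold initially. Its second time derivatives at the chosen point are the prescribed ones, since the equations fix them uniquely.

For such theories, the failure of the second law in Theorem 3 therefore occurs on an actual analytic solution. No analyticity of $s^\mu$ is needed.
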